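# Exact effective mass and heat capacity of a Bose liquid with a many-scale pair interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat capacity of liquid $^4$He is often calculated by assuming that the interaction gives the atoms an effective mass, and by finding this mass to first order in a sum $\Delta_0$ over the structure factor. We solve a class of three-dimensional Bose liquids with pair forces for which neither approximation is needed. Their potential consists of harmonics with widely separated wave numbers. In the limit of large separation, followed by the limit of large particle number, we prove that the effective-mass description is exact at all temperatures and that $m^*/m=e^{\Delta_0}$ for arbitrarily large $\Delta_0$. The heat capacity, the critical temperature and the condensate fraction follow in closed form.

**Key words:** Bose liquid, heat capacity, effective mass, exact solution

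## 1. Introduction

Feynman [1] proposed that near the $\lambda$-transition helium resembles an ideal Bose gas of atoms that are heavier than the bare ones. This mass was later expressed through the structure factor [2], and in Ref. [3] part of the interaction was moved into the kinetic energy. Vakarchuk, Pastukhov and Prytula [4] obtained $m/m^*=1-\Delta(T)$ from the random phase approximation. The temperature-independent part of their $\Delta(T)$ is

$$\Delta_0=\frac1{3N}\sum_{\mathbf k\ne0}\frac{[1-S(\mathbf k)]^2}{1+S(\mathbf k)},\tag{1}$$

where $S(\mathbf k)$ is the ground-state structure factor. For helium they found $\Delta_0=0.41$, $T_c=1.94$ K and a reasonable heat capacity in the normal phase. In Ref. [5] their mass served as the seed of a further approximation, which gave 2.18 K.

Two steps in these theories are uncontrolled. The use of a renormalized mass in the thermodynamic functions is a postulate. The mass itself is known only to first order in $\Delta_0$, which is not small. The expressions $1/(1-\Delta_0)$ and $1+\Delta_0$ agree to this order, but for helium they differ by 20%.

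Rigorous results concern other regimes. In the mean-field limit, the Bogoliubov spectrum [6] and the coupling of an impurity to it [7] have been justified. For a dilute gas there are upper bounds on $T_c$ whose deviation from the ideal value vanishes with the gas parameter [8, 9]. In the limit of many species one obtains an ideal gas with a shifted chemical potential and the bare mass [10]. We know of no controlled solution in which pair forces change the thermodynamic mass of a uniform Bose fluid by a finite factor.

Our aim is to give such a solution for the Hamiltonian of Ref. [4], with a special class of potentials. We prove that

$$\frac{m^*}{m}=e^{\Delta_0},\qquad T_c=T_c^0\,e^{-\Delta_0},\tag{2}$$

and that the heat capacity is that of the ideal gas with mass $m^*$. Here $T_c^0$ is the critical temperature of the bare ideal gas, and $\Delta_0$ is computed from the *exact* structure factor. Any bounded pair potential may be added; the thermodynamics is then that of particles of mass $m^*$ interacting through the added potential alone.

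We first solve the problem with one wave number to relative accuracy $N^{-1/4}$. We then eliminate the wave numbers one after another and calculate the thermodynamic functions. The elimination uses known tools: ground-state factorization [11] and reiterated homogenization [12]. Exponentiation by successive scales is also familiar from the diffusion of one particle in a fixed potential [13, 14]. In our problem the medium consists of the moving bosons themselves, and the number of scales grows with $N$.

## 2. Hamiltonian and the problem with one wave number

We take $N$ spinless bosons in a periodic cube of side $L$, at fixed density $\rho=N/L^3$, and set $\hbar^2/2m=k_B=1$. The Hamiltonian is

$$H_b=-\sum_a\nabla_a^2+\sum_{a<a'}\big[v_b(\mathbf r_a-\mathbf r_{a'})+W(\mathbf r_a-\mathbf r_{a'})\big],\tag{3}$$

$$v_b(\mathbf r)=\frac2N\sum_{j=1}^M d_{j+1}\gamma_j\,k_j^2\sum_{\sigma=1}^3\cos(k_jr^\sigma),\qquad k_j=\frac{2\pi}{L}b^j,\qquad \gamma_j=\frac{S_j^{-2}-1}{2}.\tag{4}$$

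Here $b\ge2$ is an integer, and $W$ is any bounded, even, periodic function independent of $b$. The parameters obey

$$M\le KN,\qquad S_-\le S_j\le S_+,$$

with fixed $K$ and fixed $0<S_-\le1\le S_+<\sqrt2$. The positive numbers $d_j$ are defined in Eq. (7). If all $S_j\le1$, the Fourier transform of $v_b$ is nonnegative. We take $b\to\infty$ first and $N\to\infty$ afterwards. Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $K$ and $S_\pm$, and $N$ is assumed large.

One harmonic along one axis leads to a problem for $N$ angles. Put

$$\rho_n=N^{-1/2}\sum_ae^{in\theta_a},\qquad Q_n=|\rho_n|^2,\qquad Q=Q_1,$$

and consider

$$h=-\nabla^2+\gamma(Q-1),\qquad \gamma=(S^{-2}-1)/2>-1/4,\tag{5}$$

for $S\in[S_-,S_+]$. This operator acts on all periodic functions, with no symmetry imposed. All integrals over tori are normalized to unit volume. Let $\psi>0$ be the normalized ground state, $E$ its energy, and $\langle\cdot\rangle$ the average with weight $\psi^2$. Define a matrix $D$ by

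$$\xi\cdot D\xi=\min_\chi\langle|\xi+\nabla\chi|^2\rangle,\qquad \xi\in\mathbb R^N,\tag{6}$$

with periodic $\chi$. The function $\psi$ is invariant under permutations and under a common shift of the angles. Therefore $D=\Pi+(1-\delta)(1-\Pi)$, where $\Pi$ projects on $(1,\dots,1)$ and $0\le\delta<1$. Writing $\delta_j$ for the value of $\delta$ at $S=S_j$, we complete the definition of the potential by

$$d_{M+1}=1,\qquad d_j=(1-\delta_j)\,d_{j+1}.\tag{7}$$

To calculate $\delta$ we first need bounds on density fluctuations. Differentiation gives

$$\nabla^2Q_n=-2n^2(Q_n-1),\qquad |\nabla Q_n|^2\le4n^2Q_n,\qquad |\nabla Q|^2=2Q-2R,\tag{8}$$

where $R=N^{-1/2}\,\mathrm{Re}(\bar\rho_1^2\rho_2)$. Positivity of $\int|\nabla\phi-\phi\nabla f|^2$ with $f=Q_n/4$ yields

$$-\nabla^2\ge n^2(Q_n-2)/4.$$

The case $n=1$, together with $\gamma\ge(S_+^{-2}-1)/2>-1/4$, shows that $h\ge-C^{-1}\nabla^2-C$. A constant trial function shows that $E\le0$.

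Let $\phi$ be a real normalized eigenfunction of $h$ with eigenvalue $\lambda\le1$, and let $\mu_p=\int Q_n^p\phi^2$. Use the identity $(f\phi,(h-\lambda)f\phi)=\int|\nabla f|^2\phi^2$ with $f=Q_n^p$. The preceding inequalities give $\mu_1\le C$ and $\mu_{2p+1}\le C_p(\mu_{2p}+\mu_{2p-1})$ for $p\ge1$. Hölder's inequality then implies

$$\int Q_n^p\phi^2\le C_p,\qquad \|R\phi\|\le CN^{-1/2},\tag{9}$$

uniformly in $n$ and $N$.

Next we compare $\psi$ with the normalized Jastrow function $\psi_0\propto e^{-cQ}$, where $c=(1-S)/2S$. The operator $h_0=-\nabla^2+(\nabla^2\psi_0)/\psi_0$ is nonnegative and annihilates $\psi_0$. Since $\gamma=2c(1+c)$, Eq. (8) gives

$$h=h_0-2c^2+2c^2R.\tag{10}$$

The norm $\|\psi_0^2\|$ is bounded. Indeed, $\int e^{-2cQ}\ge e^{-2c}$ by Jensen's inequality, and $\int e^{-4cQ}\le1$ for $c\ge0$. For $c<0$ we have $t=4|c|<0.59$. Gaussian linearization of $e^{tQ}$ and the Bessel bound $I_0(x)\le e^{x^2/4}$ then give $\int e^{tQ}\le1/(1-t)$.

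Equation (9) at $\gamma=0$ and the Cauchy–Schwarz inequality now show that $\int R\psi_0^2=O(N^{-1/2})$. The trial function $\psi_0$ therefore gives $E+2c^2\le CN^{-1/2}$. Write $\psi=\psi_0e^u$, so that $(\psi,h_0\psi)=\langle|\nabla u|^2\rangle$. Averaging Eq. (10) in $\psi$ and using permutation symmetry, we find

$$E+2c^2=O(N^{-1/2}),\qquad \langle|\nabla u|^2\rangle\le CN^{-1/2},\qquad \langle(\partial_1u)^2\rangle\le CN^{-3/2}.\tag{11}$$

We also need a spectral gap of $h$ that does not close as $N$ grows. For $h_0$ we use the argument of Helffer and Ledoux [15]. Set $U=2cQ$ and $\mathcal L_0=\nabla^2-\nabla U\cdot\nabla$, so that $h_0$ is unitarily equivalent to $-\mathcal L_0$. Integration by parts gives

$$\int\psi_0^2(\mathcal L_0f)^2=\sum_{a,a'}\int\psi_0^2\big[(\partial_a\partial_{a'}f)^2+(\partial_a\partial_{a'}U)\,\partial_af\,\partial_{a'}f\big].\tag{12}$$

By the same identity in one variable, the term with $a=a'$ is at least $\lambda_1\int\psi_0^2(\partial_af)^2$. Here $\lambda_1$ is a lower bound on the gap for one angle with the other angles frozen.

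As a function of that angle, $U$ is a constant plus a cosine of amplitude at most $4|c|$. Comparison with the uniform weight gives a gap of at least $e^{-8|c|}$. The Schrödinger form $-\partial^2+U'^2/4-U''/2$ and the min–max principle give a gap of at least $1-2|c|$.

For $a\ne a'$ we have $\partial_a\partial_{a'}U=(4c/N)\cos(\theta_a-\theta_{a'})$. The matrix of these cosines, with zero diagonal, has its spectrum in $[-1,N-1]$. Taking $f$ in Eq. (12) to be an eigenfunction, we see that the gap of $h_0$ is at least

$$e^{-8c}-4c/N\quad(c\ge0),\qquad 1-6|c|>0.12\quad(c<0).$$

Now let $\lambda$ be the second eigenvalue of $h$, and suppose that $\lambda-E<1$. On the span of the two lowest eigenfunctions, Eqs. (9)–(11) give $h_0\le\lambda-E+CN^{-1/2}$. By the min–max principle, the gap of $h$ is therefore at least $1/C$.

These estimates determine the structure factor. Introduce

$$\mathcal L=\nabla^2+2\nabla\ln\psi\cdot\nabla=\nabla^2-2c\nabla Q\cdot\nabla+2\nabla u\cdot\nabla,$$

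which satisfies $\langle\mathcal Lf\rangle=0$ for every $f$. For $f=Q_n$, the term containing $u$ is $O(nN^{-1/4})$. For $n\ge2$,

$$\nabla Q\cdot\nabla Q_n=2nN^{-1/2}\,\mathrm{Re}(\rho_1\bar\rho_n\rho_{n-1}-\bar\rho_1\bar\rho_n\rho_{n+1}),$$

and its average is $O(nN^{-1/2})$ by Eq. (9). Using Eq. (8) and $1+2c=1/S$, we obtain

$$\langle Q\rangle=S+O(N^{-1/4}),\qquad |\langle Q_n\rangle-1|\le\frac{CN^{-1/4}}{n}\quad(n\ge2).\tag{13}$$

We can now solve the variational problem (6) for $\xi=e_1$. Let $s=\partial_1Q$. Differentiation of Eq. (8) gives

$$\mathcal Ls=-2(1+c)s+r,\qquad r=2c\,\partial_1R+2\nabla u\cdot\nabla s.$$

We have $|\partial_1s|\le2$, $|\partial_as|\le2/N$ for $a\ne1$, and $|\partial_1R|\le2(Q+\sqrt{QQ_2})/N$. Hence $\langle r^2\rangle\le CN^{-3/2}$.

Choose the backflow function $\chi=Bs$, with $B=-c/(1+c)=-(1-S)/(1+S)$. The terms proportional to $s$ cancel in the Euler–Lagrange equation, leaving the residual

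$$y=\psi^{-2}\nabla\cdot[\psi^2(e_1+\nabla\chi)]=2\partial_1u+Br.$$

It satisfies $\langle y\rangle=0$ and $\langle y^2\rangle\le CN^{-3/2}$. Adding a function $f$ to $\chi$ changes the functional (6) by $\langle|\nabla f|^2\rangle-2\langle yf\rangle$. Because of the gap, this change is at least $-CN^{-3/2}$. Thus $\chi$ gives the minimum to this accuracy.

Permutation symmetry and Eqs. (8) and (13) give, with errors $O(N^{-5/4})$,

$$\langle\partial_1s\rangle=\frac{2(1-S)}N,\qquad \langle s^2\rangle=\frac{2S}N,\qquad \langle|\nabla s|^2\rangle=-\langle s\mathcal Ls\rangle=\frac{2(1+S)}N.$$

We substitute these into $1+2B\langle\partial_1s\rangle+B^2\langle|\nabla s|^2\rangle$ and compare with $D_{11}=1-\delta(1-1/N)$. The result is

$$\delta=\frac2N\,\frac{(1-S)^2}{1+S}+O(N^{-5/4}).\tag{14}$$

This is the contribution of one pair $\pm k$ to the perturbative mass of Refs. [2, 4], now with an error bound.

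The last quantity we need is the depletion $\eta=1-\|p_0\psi\|^2$, where $p_n$ projects on the harmonic $e^{in\theta_1}$. From $\partial_1\psi=(-cs+\partial_1u)\psi$ we find

$$\|\partial_1\psi\|^2=2c^2S/N+O(N^{-5/4}).$$

The function $s\,p_0\psi$ contains only the harmonics $\pm1$. Moreover, $s^2\le4Q'/N$, where $Q'=N^{-1}|\sum_{a\ne1}e^{i\theta_a}|^2$ is independent of $\theta_1$ and is at most $\min(N,2Q+2/N)$. The Poincaré inequality in $\theta_1$ gives

$$\|s(1-p_0)\psi\|^2\le\frac4N\int Q'(\partial_1\psi)^2\le\frac{32c^2}{N^2}\langle Q'^2\rangle+8\langle(\partial_1u)^2\rangle\le CN^{-3/2}.$$

The harmonics $|n|\ge2$ thus contribute only $O(N^{-3/2})$ to $\|\partial_1\psi\|^2=\sum_nn^2\|p_n\psi\|^2$. Consequently,

$$\eta=\frac{(1-S)^2}{2SN}+O(N^{-5/4}).\tag{15}$$

## 3. Renormalization of the mass

In this section we take $b\to\infty$ at fixed $N$ and $L$. Let $X$ denote all $3N$ coordinates, $X^\sigma$ those along the axis $\sigma$, and $\kappa=2\pi/L$. The interaction (4) is

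$$\sum_jb^{2j}U_j(b^jX),\qquad U_j(X)=d_{j+1}\gamma_j\kappa^2\sum_\sigma[Q(\kappa X^\sigma)-1].$$

The ground state of $-d_{j+1}\nabla^2+U_j$ is $\psi_j(X)=\prod_\sigma\psi(\kappa X^\sigma)$, with $\psi$ taken at $S=S_j$.

We use two general facts. The first is elementary. For continuous periodic functions $f_j$,

$$\int\prod_jf_j(b^jX)\,dX\longrightarrow\prod_j\int f_j\,dX.\tag{16}$$

If only some coordinates are integrated, the analogous factorization holds uniformly in the others. For trigonometric polynomials this follows because, at large $b$, the equation $\sum_jb^jn_j=0$ forces every $n_j$ to vanish. Uniform approximation gives the general case.

The second fact is the theorem on reiterated homogenization [12], with its standard spectral consequence [16]. Suppose that

$$w_b(X)=\prod_{l=1}^nw_l(b^lX)+o(1)$$

uniformly, where the $w_l$ are smooth, positive, periodic and of mean one. Starting from the unit matrix, apply for $l=n,\dots,1$ the replacement $A\to A'$ defined by

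$$\xi\cdot A'\xi=\min_\chi\int w_l\,(\xi+\nabla\chi)\cdot A(\xi+\nabla\chi),\tag{17}$$

and call the final matrix $\bar A$. Then, for bounded $V$, the eigenvalues of the form $\int w_b(|\nabla\phi|^2+V|\phi|^2)$ in $L^2(w_b)$ converge, with multiplicities, to those of $-\nabla\cdot\bar A\nabla+V$. Orthonormal eigenfunctions converge along subsequences to orthonormal eigenfunctions of the limit.

This convergence is uniform, because the ellipticity constants do not depend on $b$ and the De Giorgi–Nash estimate [17] applies. If $w_b$ and $V$ are permutation symmetric, the same statements hold on symmetric functions.

For our weights, Eq. (17) can be solved exactly. Let $\Pi$ now project on the common translations in $\mathbb R^{3N}$, and put $A(d)=\Pi+d(1-\Pi)$. Then

$$-\nabla\cdot A(d)\nabla=-d\nabla^2+(1-d)\frac{\mathbf P^2}N,\qquad \mathbf P=-i\sum_a\nabla_a.\tag{18}$$

Take the weight $\psi_j^2$ and the matrix $A(d)$ in Eq. (17). The minimizer is unique up to a constant and the weight is translation invariant, so $\Pi\nabla\chi=0$. The functional becomes

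$$|\Pi\xi|^2+d\int\psi_j^2\,|(1-\Pi)\xi+\nabla\chi|^2.$$

The three axes separate, and each gives the problem (6). Hence

$$A(d)\longrightarrow A\big((1-\delta_j)d\big).\tag{19}$$

Let $\Phi_j^b$ be the positive normalized ground state of

$$H_j^b=-\nabla^2+\sum_{l=j}^Mb^{2(l-j)}U_l(b^{l-j}X).$$

We show by downward induction that, uniformly in $X$,

$$\Phi_j^b(X)=\prod_{l=j}^M\psi_l(b^{l-j}X)+o(1).\tag{20}$$

For $j=M$ this is exact. Assume it for $j+1$. The function $\Phi_{j+1}^b(bX)$ is an exact positive eigenfunction of $H_j^b-U_j$. Subtract its eigenvalue and write wave functions as $\Phi_{j+1}^b(bX)\phi(X)$. The operator $H_j^b$ then becomes the weighted form above, with $w_b=\Phi_{j+1}^b(bX)^2$ and $V=U_j$. No approximation is made in the large energies at this step.

By Eqs. (7) and (19), the limiting operator is $-\nabla\cdot A(d_{j+1})\nabla+U_j$. Since $\mathbf P\psi_j=0$, the positive function $\psi_j$ is its eigenfunction, and therefore its unique ground state. This proves Eq. (20).

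Let $E_b$ be the ground-state energy of $H_b$ at $W=0$. The corresponding wave function is $\Phi_1^b(bX)$. One more application of the same argument, with $V=\sum_{a<a'}W$, shows that the spectrum of $H_b-E_b$ converges to that of

$$H_\infty=-d_1\nabla^2+\sum_{a<a'}W(\mathbf r_a-\mathbf r_{a'})+(1-d_1)\frac{\mathbf P^2}N.\tag{21}$$

Thus the particles acquire the mass $m^*=m/d_1$. The last term restores the bare mass of the liquid as a whole, as Galilean invariance requires. The convergence also holds without Bose symmetry, so at $W=0$ and large $N$ the same $m^*$ is the mass of a tagged atom.

Equations (7) and (14), with $M\le KN$, give

$$\ln\frac{m^*}m=\Delta+O(N^{-1/4}),\qquad \Delta=\frac2N\sum_{j=1}^M\frac{(1-S_j)^2}{1+S_j}.\tag{22}$$

It remains to identify $\Delta$ with the full sum (1) for the ground state at $W=0$. By Eqs. (13), (16) and (20), the exact structure factor at each of the six vectors $\pm k_j\mathbf e_\sigma$ tends to $S_j+O(N^{-1/4})$. We must show that the harmonics and combinations of these vectors are negligible.

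Let $G_b(\mathbf r)$ be the pair distribution, normalized to mean one, so that $S(\mathbf k)=1+(N-1)\hat G_b(\mathbf k)$. Equations (16) and (20) give

$$G_b(\mathbf r)=\prod_{j,\sigma}G_j(k_jr^\sigma)+o(1)$$

uniformly. Here $G_j$ is the pair distribution of the problem (5) at $S=S_j$. Its Fourier coefficients for $n\neq0$ are $(\langle Q_n\rangle-1)/(N-1)$. Put $\tau_j=\int G_j^2-1$. By Eq. (13),

$$(N-1)^2\tau_j=2(1-S_j)^2+O(N^{-1/4}).$$

Parseval's identity and Eq. (16) then give

$$\lim_{b\to\infty}\sum_{\mathbf k\ne0}[1-S(\mathbf k)]^2=(N-1)^2\Big[\prod_j(1+\tau_j)^3-1\Big]=6\sum_j(1-S_j)^2+O(N^{3/4}).\tag{23}$$

The $6M$ principal vectors exhaust this sum up to $O(N^{3/4})$. Since $S(\mathbf k)\ge0$, all other vectors contribute only $O(N^{-1/4})$ to Eq. (1). Therefore

$$\limsup_{b\to\infty}\Big|\ln\frac{m^*}m-\Delta_0\Big|\le CN^{-1/4}.\tag{24}$$

This is the first formula in Eq. (2). Equation (23) also excludes Bragg peaks, each of which would contribute a term of order $N^2$. The increase of the mass is due to backflow in a uniform fluid.

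## 4. Internal energy and heat capacity

The weights $w_b$ lie between two positive constants independent of $b$. By the min–max principle, the eigenvalues of $H_b-E_b$ are bounded below by a fixed positive multiple of those of $-\nabla^2$, minus a constant. Dominated convergence then shows that, at fixed $N$, the partition function and its temperature derivatives tend to those of $H_\infty$.

Let $Z_\infty$ and $F_\infty$ be the partition function and free energy of $H_\infty$. Let $Z^*$, $F^*$ and $\langle\cdot\rangle_*$ refer to $N$ bosons of mass $m^*$ interacting through $W$ alone. The total momentum is conserved, so with $\beta=1/T$,

$$Z_\infty/Z^*=\big\langle e^{-\beta(1-d_1)\mathbf P^2/N}\big\rangle_*\le1.$$

For a lower bound, shift every momentum in $Z^*$ by a constant vector $\mathbf q$. This multiplies the positive weights of the bosonic path integral by phases, and so cannot increase the partition function. Hence

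$$\langle e^{2\beta d_1\mathbf q\cdot\mathbf P}\rangle_*\le e^{\beta d_1Nq^2}.$$

The terms of second order in $\mathbf q$ give $\langle\mathbf P^2\rangle_*\le3N/(2\beta d_1)$. Jensen's inequality now yields

$$0\le F_\infty-F^*\le\frac32\,T\Big(\frac{m^*}m-1\Big).\tag{25}$$

This holds for every temperature and every bounded $W$, and the right-hand side stays bounded as $N\to\infty$. The two free energies per particle therefore have the same limit whenever one of them has a limit. The transfer of $v_b$ into the kinetic energy, of the kind postulated in Refs. [3, 4], is exact for these potentials.

We now set $W=0$ and choose the parameters so that $\Delta$ converges as $N\to\infty$. By Eq. (24) its limit is that of $\Delta_0$, and we denote it by the same symbol $\Delta_0$. The limiting free energy is that of the ideal gas with $m^*=me^{\Delta_0}$. Restoring $\hbar$, its only singularity is at

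$$T_c=\frac{2\pi\hbar^2}{m}\Big(\frac{\rho}{\zeta(3/2)}\Big)^{2/3}e^{-\Delta_0}.\tag{26}$$

The free energies are concave in $T$ and their limit is differentiable, so the internal energies $\mathcal E$ converge too. With $g_l(z)=\sum_{n\ge1}z^n/n^l$,

$$\frac{\mathcal E-E_b}N\longrightarrow\frac32\,T\Big(\frac T{T_c}\Big)^{3/2}\frac{g_{5/2}(z)}{\zeta(3/2)}.$$

Here $z=1$ for $T\le T_c$, and $g_{3/2}(z)=\zeta(3/2)(T_c/T)^{3/2}$ for $T>T_c$. The derivative of this limit is the heat capacity per particle:

$$c_V=\begin{cases}\dfrac{15}4\dfrac{g_{5/2}(z)}{g_{3/2}(z)}-\dfrac94\dfrac{g_{3/2}(z)}{g_{1/2}(z)},&T>T_c,\\[3mm]\dfrac{15}4\dfrac{\zeta(5/2)}{\zeta(3/2)}\Big(\dfrac T{T_c}\Big)^{3/2},&T\le T_c.\end{cases}\tag{27}$$

No region near $T_c$ has been excluded.

Let us verify that $T_c$ is also the point at which the original particles condense. Their condensate fraction $N_0/N$ is the thermal average of the projector $p_0$ that integrates over $\mathbf r_1$. Along subsequences, the eigenfunctions of $H_b$ have the form $\prod_j\psi_j(b^jX)\,\phi(X)+o(1)$, where $\phi$ is an eigenfunction of $H_\infty$.

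Apply Eq. (16) first to the integral over $\mathbf r_1$ and then to the remaining coordinates. The expectation of $p_0$ tends to $\prod_j(1-\eta_j)^3\,\|p_0\phi\|^2$. The thermal sum is a trace, so it does not depend on the subsequence. By Eq. (15),

$$\prod_j(1-\eta_j)^3=e^{-\Theta+O(N^{-1/4})},\qquad \Theta=\frac3{2N}\sum_j\frac{(1-S_j)^2}{S_j}.$$

In the canonical ideal gas, $N_0/N$ converges in probability to $[1-(T/T_c)^{3/2}]_+$. We recall the reason, which also covers a mass that converges as $N\to\infty$. Let $\rho_c$ be the critical density.

The probability of $N_0\ge n$ is $Z^*_{N-n}/Z^*_N$. It is exponentially small if $(N-n)/L^3$ stays below $\min(\rho,\rho_c)$ by a fixed amount. In the other direction, $N-N_0$ is distributed as the number of excited particles at zero chemical potential, conditioned not to exceed $N$. Before conditioning, that number has mean $\rho_cL^3(1+o(1))$ and variance $O(L^4)$.

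By Eq. (25), the probability of any event in the ensemble of $H_\infty$ exceeds its ideal-gas value by at most the factor $\exp[\tfrac32(m^*/m-1)]$. The same convergence therefore holds for $H_\infty$. If $\Theta$ also converges, we obtain

$$\lim_{N\to\infty}\lim_{b\to\infty}\frac{N_0}N=e^{-\Theta}\Big[1-\Big(\frac T{T_c}\Big)^{3/2}\Big]_+.\tag{28}$$

The one-particle density matrix has a nonnegative, translation-invariant kernel, so $N_0$ is its largest eigenvalue. Hence no orbital is macroscopically occupied above $T_c$. Exponential formulas for the ground-state condensate fraction in terms of $S(k)$ are known as approximations [18]. For the present potentials the factor $e^{-\Theta}$ is exact.

## 5. Numerical estimates

The simplest example is $S_j=1/2$ for all $j$, with $M=\lfloor KN\rfloor$. The Fourier transform of the potential is then nonnegative, and

$$\Delta_0=K/3,\qquad \Theta=3K/4,\qquad T_c/T_c^0=e^{-K/3}.$$

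Every value of $\Delta_0\ge0$ occurs, so the interaction can lower the critical temperature by any prescribed factor.

This example also tests the formula of Ref. [4]. Its thermal terms vanish for our harmonics, since $\beta k_j^2\to\infty$, and it reduces to $m^*/m=1/(1-\Delta_0)$. At $K=3$ it predicts an infinite mass, whereas the exact value is $m^*=e\,m$. More generally, suppose a continuous function of $\Delta_0$ alone is to give $m^*/m$ for every pair potential in Eq. (3). By Eq. (24), it can only be $e^{\Delta_0}$.

For illustration, we insert the helium values $\Delta_0=0.41$ and $T_c^0=3.138$ K quoted in Ref. [4]:

| Formula for $m^*/m$ | $m^*/m$ | $T_c$ |
|---|---|---|
| $1/(1-\Delta_0)$ | 1.69 | 1.85 K |
| $e^{\Delta_0}$ | 1.51 | 2.08 K |

Ref. [4] gives 1.94 K once its thermal terms are included. The approximation of Ref. [5] gives 2.18 K, and the measured value is 2.17 K. Our number is exact for a liquid of the class (4) with the helium mass, density and $\Delta_0$. For helium itself it is only an estimate.

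## 6. Conclusions

We have shown that Feynman's effective-mass picture is exact, in both the normal and the condensed phase, for a class of Bose liquids with pair forces and arbitrarily large mass renormalization. The first-order formula for the mass is replaced by the all-orders result (24). The postulate behind the heat-capacity calculation is replaced by the bound (25). The critical temperature, heat capacity and condensate fraction are given by Eqs. (26)–(28).

The solution requires a special interaction. The potential depends on $N$ and contains a number of harmonics proportional to $N$. The limit $b\to\infty$ precedes the thermodynamic one. A diagonal sequence $b_N$ gives the same results for a single sequence of potentials, but we have not estimated how fast $b_N$ must grow.

The wave numbers of real helium are not separated in this way, and Eq. (27) does not reproduce its $\lambda$-shaped peak. For quantitative helium data, path-integral simulation [19] remains the more accurate method. Extending Eq. (25) to a fixed short-range potential is an open problem.
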